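\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\WF}{\operatorname{WF}_h}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Resonances in strips for hyperbolic trapped sets]{Resonances in strips for hyperbolic trapped sets:\\ a short proof, and the role of Maslov indices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Schenck's sublinear lower bound for the number of resonances in strips, on manifolds that are Euclidean at infinity and have a hyperbolic trapped set. The original argument uses the vanishing of the Maslov indices. Given this property, or a weaker local one, we need neither separation of the periods nor an assumption at zero energy. The property does not follow from hyperbolicity, and the original statement is false without some such condition: we construct an operator on $\R^5$ that satisfies all its hypotheses and has finitely many resonances in every strip.
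\end{abstract}
\maketitle

\section{Introduction}

Consider a smooth manifold $M=M_0\sqcup M_1$ of dimension $n\ge2$, with $M_1$ compact and $M_0=\R^n\setminus B(0,R_0)$, and fix a density extending the Lebesgue measure. Throughout, $P\ge0$ is a self-adjoint elliptic classical pseudodifferential operator of order $2$, with zero subprincipal symbol, equal to $-\Delta$ on $M_0$. We write $q$ for the principal symbol of $Q=\sqrt P$, and $\Phi^t=e^{tH_q}$. The trapped set $\Gamma$ is the union of the bounded orbits in $\{q=1\}$. We assume that it is non-empty and hyperbolic.

The resonances are the poles of the continuation of $(P-\lambda^2)^{-1}$ from $\Im\lambda>0$. We count them with multiplicity:
\[
N(r,s)=\#\{\lambda\text{ resonance}:\ |\Re\lambda|\le r,\ |\Im\lambda|\le s\}.
\]
The modified Lax--Phillips conjecture of Ikawa \cite{Ik} predicts that trapping makes $N(\cdot,s)$ unbounded for some $s$. Sublinear lower bounds were proved by Guillop\'e and Zworski \cite{GZ} for hyperbolic surfaces and by Petkov \cite{Pe1} for certain unions of convex obstacles. Their analogues for Pollicott--Ruelle resonances are due to Jin and Zworski \cite{JZ} and to Jin and Tao \cite{JT}.

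In the present setting, Schenck \cite[Theorem 1]{Sch} states that $N(r,2n/\epsilon)\ge Cr^{1-\epsilon\Theta}$ for small $\epsilon$ and $r\ge r_0(\epsilon)$. He assumes that $0$ is not a resonance if $n$ is even, and that the periods are \emph{minimally separated}. The latter means that, for some $\nu>0$, every $C_0$ and all large $T$, the interval $[T-\frac12,T]$ contains consecutive periods $\ell_1<\dots<\ell_k$, $k\ge3$, whose first and last gaps are at least $e^{-\nu T}$, with $\ell_{k-1}-\ell_2\le e^{-C_0T}$.

His proof also uses that the Maslov index $m(\gamma)$ of each periodic orbit is zero. This is claimed in \cite[\S7.2.2]{Sch} to follow from hyperbolicity. It does not, and by Theorem \ref{thm:ex} below \emph{the statement cannot be proved as printed}. We therefore make a condition on the indices explicit. It holds whenever they vanish, and it allows us to drop both of the other assumptions.

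\begin{thm}\label{thm:main}
Let $M$ and $P$ be as above. Suppose that the Maslov indices vanish or, more generally, that they are locally coherent. Then there are $\Theta,\epsilon_0>0$ such that for every $0<\epsilon\le\epsilon_0$,
\[
N(r,2n/\epsilon)\ \ge\ N(r,n/\epsilon)\ \ge\ r^{1-\epsilon\Theta},\qquad r\ge r_0(\epsilon).
\]
\end{thm}

Periodic orbits always include iterates, and $\ell(\gamma)$ denotes the period.

\begin{defn}\label{def:coh}
The Maslov indices are \emph{locally coherent} if there is $K$ with the following property. For every large $T$ there is a periodic orbit $\gamma_0$ with $T\le\ell(\gamma_0)\le KT$ such that
\[
|\ell(\gamma)-\ell(\gamma_0)|\le e^{-KT}\quad\Longrightarrow\quad m(\gamma)\equiv m(\gamma_0)\pmod 4 .
\]
\end{defn}

If all indices vanish, the iterates of any one orbit can serve as $\gamma_0$. Thus Theorem \ref{thm:main} covers every operator to which the argument of \cite{Sch} applies. For $P=-\Delta_g$ the Maslov index is the Morse index \cite{DG}. The theorem therefore holds, whatever the length spectrum, when the curvature is negative along the trapped geodesics. A condition close to Definition \ref{def:coh} is used for billiards by Petkov \cite{Pe2}.

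Our second result shows that hyperbolicity and separation are not enough.

\begin{thm}\label{thm:ex}
There is an operator $P$ as above on $\R^5$, with non-empty hyperbolic trapped set and minimally separated periods, that has finitely many resonances in each strip $|\Im\lambda|\le s$.
\end{thm}

This operator is pseudodifferential. We do not decide whether the condition on the indices can be removed for Riemannian Laplacians.

Theorem \ref{thm:main} is proved in Sections \ref{sec:trace}--\ref{sec:proof}. Like \cite{Sch}, we use a trace formula for times of order $\log\lambda$. Other formulas of this kind are in \cite{JPT,Fa,Moy}. The proofs in \cite{Sch,Moy} construct long-time WKB parametrices in adapted coordinates, and then compute Hessians and Maslov phases. We avoid all three steps. Rescaled wave packets show that the trace is close to \emph{some} exponential sum whose coefficients do not depend on the frequency. The fixed-time formula of Duistermaat and Guillemin then identifies the coefficients. A single average over frequencies gives the count in all dimensions, without a Tauberian lemma.

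The propagation of wave packets follows Combescure and Robert \cite{CR}, and their use for computing traces follows Combescure, Ralston and Robert \cite{CRR}. Keeping one orbit by positivity is the device of \cite{GZ,JZ,JT}. Frequency averages of trace formulas were used by Jakobson and Naud \cite{JN}. Section \ref{sec:ex}, which is independent of the rest, proves Theorem \ref{thm:ex}.

\section{Trace formulas and resonances}\label{sec:trace}

\subsection{Classical results}
The wave trace is the distribution on $(0,\infty)$ given by
\[
u(t)=2\Tr\bigl(\cos tQ-\mathbf 1_{M_0}\cos(t\sqrt{-\Delta})\mathbf 1_{M_0}\bigr).
\]
Let $(\lambda_j)$ list the resonances with multiplicity. If $n$ is even, keep only those in a small conic neighbourhood of the real axis adjacent to the physical sheet. Then $\Im\lambda_j\le0$, and
\begin{gather}
\#\{j:|\lambda_j|\le r\}\le Cr^n,\qquad r\ge1,\label{eq:upper}\\
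u(t)=\sum_je^{-i\lambda_jt}+u_0(t),\qquad t>0,\label{eq:poisson}
\end{gather}
where $u_0$ is smooth and each of its derivatives is polynomially bounded on $t\ge1$. See \cite{SZ1,Vo} for \eqref{eq:upper} and \cite{SZ2,Zw} for \eqref{eq:poisson}. In even dimension the low energies contribute to $u_0$ the Fourier transform of a compactly supported distribution, so no assumption at $0$ is needed.

Fix $0\le\phi\in C_c^\infty(-1,1)$ with $\phi(0)=1$. Let $a_\gamma=\ell^\sharp(\gamma)|\det(1-P_\gamma)|^{-1/2}$, where $\ell^\sharp(\gamma)$ is the primitive period and $P_\gamma$ the linearized Poincar\'e map. For $T\ge2$ put
\[
F_T(\lambda)=\langle u,e^{i\lambda t}\phi(t-T)\rangle,\qquad
G_T(\lambda)=\sum_\gamma i^{-m(\gamma)}a_\gamma\,\phi(\ell(\gamma)-T)\,e^{i\lambda\ell(\gamma)} .
\]
The Duistermaat--Guillemin formula \cite{DG}, which fixes our convention for $m(\gamma)$, gives
\begin{equation}\label{eq:DG}
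F_T(\lambda)-G_T(\lambda)\to0\quad\text{as }\lambda\to+\infty,\quad\text{for each fixed }T.
\end{equation}
It is stated for compact manifolds, but applies here by finite propagation speed in $M_0$. Indeed, on $(0,T+1)$ the distribution $u$ differs by a smooth function from the wave trace of $M_1$ glued into a large flat torus.

\subsection{Logarithmic times}
In Section \ref{sec:proof} we prove a uniform version of \eqref{eq:DG}. It needs no condition on the indices.

\begin{prop}\label{prop:trace}
There is $C_1$ such that $|F_T(\lambda)-G_T(\lambda)|\le C_1\lambda^{-1/4}$ whenever $T\ge2$ and $\lambda\ge e^{C_1T}$.
\end{prop}

Below, the constants $c,C>0$ may change from line to line. They never depend on $T$, $\lambda$, $r$ or $\epsilon$.

\section{Hyperbolic flows and their periodic orbits}

Hyperbolicity means that over $\Gamma$ there is a continuous invariant splitting $T\{q=1\}=\R H_q\oplus E^s\oplus E^u$ such that $d\Phi^t|_{E^s}$ and $d\Phi^{-t}|_{E^u}$ are $O(e^{-ct})$ for $t\ge0$. By Gronwall's inequality, the first two derivatives of $\Phi^t$ are $O(e^{C|t|})$ on $\{\frac12\le q\le2\}$.

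A \emph{periodic pair} is a point $(\ell,\rho_0)\in(0,\infty)\times\Gamma$ with $\Phi^\ell\rho_0=\rho_0$. Fix finitely many cotangent charts near $\Gamma$. A \emph{slice} is a piece of a hyperplane $\{x_i=\text{const}\}\subset T^*M$ on which $|H_qx_i|\ge c$. Since $\xi\cdot\partial_\xi q=q$, slices cover a neighbourhood of $\Gamma$.

\begin{lem}\label{lem:dyn}
\textup{(a)} Let $(\ell,\rho_0)$ be a periodic pair with $\rho_0$ on a slice, and let $A=d\Phi^\ell(\rho_0)$. For $\tau\in\R$ and $w$ tangent to the slice,
\[
|\tau|+|w|\le C\bigl(|dq(w)|+|\tau H_q+(A-1)w|\bigr).
\]
\textup{(b)} For $T\ge1$, distinct periodic pairs on one slice with periods at most $T$ are $e^{-CT}$ apart. There are at most $e^{CT}$ orbits of period at most $T$, and $e^{-C\ell(\gamma)}\le a_\gamma\le C\ell(\gamma)$.

\noindent\textup{(c)} If $t\ge1$ and $\varepsilon=|q(\rho)-1|+d(\Phi^t\rho,\rho)\le c$, then $(t,\rho)$ is within $Ct\varepsilon$ of a periodic pair. In particular, periodic orbits exist.
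\end{lem}

\begin{proof}
(a) Write $w=dq(w)\,\xi\partial_\xi+bH_q+w'$ with $w'\in E^s\oplus E^u$. As $q$ is homogeneous of degree one, $A$ fixes the first two terms. The periods are bounded below, so geometric series bound $(A-1)^{-1}$ on $E^s\oplus E^u$ uniformly. The right side therefore controls $dq(w)$, $\tau$ and $w'$. It then controls $b$, because $H_q$ is transverse to the slice.

(b) Suppose that $(\ell+\tau,\rho_0+w)$ is a second periodic pair, with $\varepsilon=|\tau|+|w|>0$ small. Taylor's formula and (a) give $\varepsilon\le e^{CT}\varepsilon^2$. The count follows because finitely many slices meet all orbits in $\Gamma$. The bounds on $a_\gamma$ follow from $\|P_\gamma\|\le e^{C\ell(\gamma)}$ and $\|(1-P_\gamma)^{-1}\|\le C$.

(c) By homogeneity we may take $q(\rho)=1$. Orbits are straight lines in $M_0$, so a nearly closed segment stays in a fixed compact set. Repeating it gives a pseudo-orbit, and any limit of such pseudo-orbits as $\varepsilon\to0$ is a bounded orbit. For small $\varepsilon$ the segment thus lies in a prescribed neighbourhood of $\Gamma$. For such segments, the Anosov closing lemma \cite[Chapter 5]{FH} gives a periodic point within $C\varepsilon$ of $\rho$, with a period within $Ct\varepsilon$ of $t$. For the last claim, apply this to a recurrent point of $\Gamma$.
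\end{proof}

\section{Counting resonances in strips}

We prove Theorem \ref{thm:main}, assuming Proposition \ref{prop:trace}. For large $r$, set $T=1+\epsilon\log r$. Take $\gamma_0$ from Definition \ref{def:coh} and put $\ell=\ell(\gamma_0)\in[T,KT]$. We estimate $\int_0^r|F_\ell|$ from both sides.

\subsection{Lower bound from the periodic orbits}
The kernel $k(t)=\int_0^r(1-\lambda/r)e^{i\lambda t}\,d\lambda$ satisfies
\[
\Re k(t)=\frac{1-\cos rt}{rt^2}\ge0,\qquad k(0)=\frac r2,\qquad |k(t)|\le\frac2{|t|}.
\]
Integrating $G_\ell$ against $i^{m(\gamma_0)}(1-\lambda/r)e^{-i\lambda\ell}$ gives
\[
\int_0^r|G_\ell|\,d\lambda\ \ge\ \Re\sum_\gamma i^{m(\gamma_0)-m(\gamma)}a_\gamma\,\phi(\ell(\gamma)-\ell)\,k(\ell(\gamma)-\ell).
\]
The terms with $|\ell(\gamma)-\ell|\le e^{-KT}$ have non-negative real part, and $\gamma_0$ contributes $ra_{\gamma_0}/2$. By Lemma \ref{lem:dyn}(b), the other terms total at most $e^{CT}$, and also $|G_\ell|\le e^{CT}$. Use this last bound for $\lambda<e^{C_1\ell}$ and Proposition \ref{prop:trace} for larger $\lambda$. We obtain
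\begin{equation}\label{eq:low}
\int_0^r|F_\ell|\,d\lambda\ \ge\ re^{-CT}-e^{CT}-Cr^{3/4}\ \ge\ c\,r^{1-C\epsilon},
\end{equation}
provided that $\epsilon\le\epsilon_0$ is small and $r$ is large.

\subsection{Upper bound from the resonances}
Integration by parts gives
\[
\Bigl|\int e^{i(\lambda-\lambda_j)t}\phi(t-\ell)\,dt\Bigr|\le Ce^{(\ell-1)\Im\lambda_j}(1+|\lambda-\lambda_j|)^{-n-1}.
\]
Insert this in \eqref{eq:poisson} and integrate over $0\le\lambda\le r$. By \eqref{eq:upper}, the resonances with $|\lambda_j|>2r$ contribute at most $Cr\sum_{|\lambda_j|>2r}|\lambda_j|^{-n-1}\le C$. Those with $|\lambda_j|\le2r$ and $\Im\lambda_j<-n/\epsilon$ contribute at most $Cr^ne^{-n(\ell-1)/\epsilon}\le C$. Each remaining resonance contributes at most $C$. The term $u_0$ contributes $O(T^C)$, after two integrations by parts. Hence
\[
\int_0^r|F_\ell|\,d\lambda\le C\,N(2r,n/\epsilon)+CT^C .
\]
With \eqref{eq:low}, this gives $N(2r,n/\epsilon)\ge c\,r^{1-C\epsilon}$ for all large $r$. Theorem \ref{thm:main} follows with $\Theta=C+1$. \qed

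\section{Proof of Proposition \ref{prop:trace}}\label{sec:proof}

Put $h=1/\lambda$ and $U(t)=e^{-itQ}$, and identify functions with half-densities. We use finitely many charts near $M_1$, and translates of one ball in the Euclidean end. Up to an operator bounded from $H^{-k}$ to $H^k$ for all $k$, $Q$ is a classical pseudodifferential operator with zero subprincipal symbol, uniformly in these charts.

\subsection{Wave packets}
For $f\in\mathcal S(\R^n_v)$ let $\|f\|_m=\sum_{|\alpha|+|\beta|\le m}\|v^\alpha\partial^\beta f\|_{L^2}$. For $\rho=(x,\xi)$ in a chart, define
\[
W_\rho f(x')=h^{-n/4}\chi_0(x'-x)\,e^{i\xi\cdot(x'-x)/h}f\bigl((x'-x)/\sqrt h\bigr),
\]
where $\chi_0$ has small support and equals $1$ near $0$. Let $\mathsf T_w=\exp i(w_\xi\cdot v-w_x\cdot D_v)$ be the phase space translation by $w\in\R^{2n}$. Apart from the cutoff, $W_{\rho+\sqrt hw}$ is a unimodular multiple of $W_\rho\mathsf T_w$. Integration by parts gives
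\begin{equation}\label{eq:decay}
|\langle\mathsf T_wf,f'\rangle|\le C_k\langle w\rangle^{-k}\|f\|_k\|f'\|_k .
\end{equation}
We say that a unitary operator $S$ \emph{quantizes} a symplectic matrix $A$ if $S\mathsf T_w=\mathsf T_{Aw}S$ for all $w$.

\begin{lem}\label{lem:packet}
Let $\frac12\le q(\rho)\le2$ and $0\le t\le T+2$, and choose charts at $\rho$ and $\Phi^t\rho$. There is an operator $S$, independent of $h$ and quantizing $d\Phi^t(\rho)$, with the following property. For all $N,m$ there are $m',C$, independent of $\rho$, $t$ and $T$, such that
\begin{gather*}
\bigl\|U(t)W_\rho f-W_{\Phi^t\rho}(Sf+\sqrt h\,f')\bigr\|_{L^2}\le h^Ne^{CT}\|f\|_{m'}
\end{gather*}
for some $f'$, with $\|Sf\|_m+\|f'\|_m\le e^{CT}\|f\|_{m'}$.
\end{lem}

\begin{proof}
First let $\rho(t)=(x(t),\xi(t))$ be a short piece of orbit inside one chart. Expand the Weyl symbol of $hQ$ at $\rho(t)$ by Taylor's formula. To any order, with a remainder controlled by a seminorm of $f$,
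\begin{equation}\label{eq:taylor}
hQ\,W_{\rho(t)}f\sim W_{\rho(t)}\bigl(q+\sqrt h\,L+hA_0+h^{3/2}A_1+\cdots\bigr)f,\qquad L=\partial_xq\cdot v+\partial_\xi q\cdot D_v .
\end{equation}
Here $A_j$ is a polynomial in $(v,D_v)$ of degree at most $j+2$ with bounded coefficients, and $A_0$ is the Weyl quantization of half the Hessian of $q$. Applying $hD_t$ to $W_{\rho(t)}$ produces the terms $-\xi\cdot\dot x+\sqrt h(\dot\xi\cdot v-\dot x\cdot D_v)$. They cancel $q+\sqrt hL$, by Euler's identity and Hamilton's equations. So we must solve
\[
(D_t+A_0+h^{1/2}A_1+\cdots)f_t\sim0 .
\]
The propagator $S_0$ of $A_0$ quantizes $d\Phi^t$ and is bounded for each norm $\|\cdot\|_m$. Solving term by term and using Duhamel's formula, we get for every $N$
\begin{equation}\label{eq:step}
U(t)W_\rho f=W_{\rho(t)}\sum_{j<2N}h^{j/2}S_jf+O(h^N\|f\|_{m(N)}),\qquad\|S_jf\|_m\le C_{j,m}\|f\|_{m+3j},
\end{equation}
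with $S_j$ independent of $h$. A change of chart $\kappa$ has an expansion of the same form, again by Taylor's formula. Its leading term is $f\mapsto|\det\kappa'|^{1/2}e^{i\xi\cdot\kappa''(v,v)/2}f(\kappa'v)$, which quantizes the differential of the cotangent change of coordinates.

Now compose $J=O(T)$ such steps, discarding the terms of order $h^N$ or higher after each one. The coefficient of $h^{j/2}$ is a sum of at most $J^j$ products. Each product has $\|\cdot\|_m$ norm at most $C^J\|f\|_{m+3j}$, since the total loss of derivatives is $3j$. The errors are propagated by the unitary group $U$, so their norms simply add. Take for $S$ the product of the leading terms.
\end{proof}

\subsection{Localization near periodic pairs}
Let $R=h^{-\alpha}$, where $\alpha>0$ is a small constant chosen below. The integers $k$ and $N$ will be large in terms of $\alpha$. Last, $C_1$ is taken so large that each of the finitely many factors $e^{CT}$ that occur is at most $R$. A quantity is \emph{negligible} if its total contribution to $F_T$ is $O(h^{1/4})$.

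Set $g(E)=\int e^{i(\lambda-E)t}\phi(t-T)\,dt$, so that $|g(E)|\le C_k\langle E-\lambda\rangle^{-k}$. Take a uniform partition of unity $\sum\chi_j^2=1$ subordinate to the charts. By finite propagation speed in $M_0$, only $O(T^n)$ of its terms contribute to the trace defining $F_T$. In each of them $2\cos tQ$ gives $g(Q)+g(-Q)$. The term $g(-Q)$ is negligible because $Q\ge0$. So is the free term, because $\int_\R g(E)E^{n-1}dE=0$ and $g$ is rapidly small on $E\le0$.

Fix $f_0\in C_c^\infty(\R^n)$ with $\|f_0\|_{L^2}=1$. For $\chi=\chi_j$ put $\varphi_\rho=\chi W_\rho f_0$. By Fourier inversion the packets $W_\rho f_0$ resolve the identity, so the remaining terms are
\begin{equation}\label{eq:int}
\Tr\chi g(Q)\chi=(2\pi h)^{-n}\iint e^{it/h}\phi(t-T)\langle U(t)\varphi_\rho,\varphi_\rho\rangle\,dt\,d\rho .
\end{equation}

We first restrict $\rho$ to the shell
\begin{equation}\label{eq:shell}
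|q(\rho)-1|\le\sqrt h\,R .
\end{equation}
If $q(\rho)\notin[\frac12,2]$, then $\|g(Q)\varphi_\rho\|=O(h^k\langle\xi\rangle^{-k})$, since $g(Q)$ is microlocalized on $\{q=1\}$. Otherwise, the expansion \eqref{eq:taylor} gives $\|(hQ-q(\rho))^k\varphi_\rho\|\le C_kh^{k/2}$. By the spectral theorem, $\|g(Q)\varphi_\rho\|=O(R^{-k})$ outside the shell. Both contributions are negligible.

Next, where $d(\Phi^t\rho,\rho)>\sqrt hR$, Lemma \ref{lem:packet} and \eqref{eq:decay} bound the integrand by $e^{CT}(R^{-k}+h^N)$. Any part of this region is therefore negligible.

By Lemma \ref{lem:dyn}(c), what is left lies near $\Gamma$. Insert a fixed finite partition of unity in $\rho$ there, such that near the support of each element $\psi$ the level sets of one coordinate, say $x_1$, are slices. We integrate in $x_1$ last. On a given slice, write near each periodic pair $(\ell,\rho_0)$ with $\ell\le T+2$
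\begin{equation}\label{eq:box}
t=\ell+\sqrt h\,\tau,\qquad\rho=\rho_0+\sqrt h\,w,\qquad|\tau|\le R^4,\quad|w|\le R^2,
\end{equation}
where $w\in\R^{2n-1}$ is tangent to the slice. For small $\alpha$, Lemma \ref{lem:dyn} shows that these boxes are disjoint, number at most $R$, and cover what is left. The Jacobian of \eqref{eq:box} is $h^n$, which cancels the factor $h^{-n}$ in \eqref{eq:int}.

\subsection{The contribution of one pair}
Let $A=d\Phi^\ell(\rho_0)$, and let $S$ be given by Lemma \ref{lem:packet} at $(\ell,\rho_0)$. By \eqref{eq:taylor}, $(hQ-1)W_{\rho_0}f=\sqrt h\,W_{\rho_0}Lf+O(h\|f\|_m)$. Duhamel's formula then shows that $e^{-i\sqrt h\tau(Q-\lambda)}$ acts on the profile $f$ as $e^{-i\tau L}=\mathsf T_{\tau H_q}$, with error $O(\sqrt h\langle\tau\rangle^{m+1}\|f\|_m)$. Also $\varphi_\rho$ is a unimodular multiple of $\chi W_{\rho_0}\mathsf T_wf_0$, and the multiple cancels in \eqref{eq:int}. On the box, the integrand is therefore
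\begin{gather*}
e^{i\lambda\ell}\phi(\ell-T)\,(\psi\chi^2)(\rho_0)\,I(\tau,w)+O(\sqrt h\,R^{d}),\\
I(\tau,w)=\langle e^{-i\tau L}S\mathsf T_wf_0,\mathsf T_wf_0\rangle,
\end{gather*}
where $d$ does not depend on $\alpha$. We fix $\alpha$ so small that this error, integrated over all the boxes, is negligible.

The function $I$ does not depend on $h$. It remains to remove $h$ from the domain of integration. By \eqref{eq:decay},
\begin{equation}\label{eq:I}
|I(\tau,w)|=|\langle\mathsf T_{\tau H_q+(A-1)w}Sf_0,f_0\rangle|\le e^{CT}\langle\tau H_q+(A-1)w\rangle^{-k}.
\end{equation}
Since $|(A-1)w|\le R^3$ on the box, we may extend the $\tau$ integral to $\R$.

To gain decay in $dq(w)$, note that $L\mathsf T_w=\mathsf T_w(L+dq(w))$. Moreover $\int\langle e^{-i\tau L}f,Lf'\rangle\,d\tau=0$ for Schwartz functions $f,f'$, as the integrand is a derivative. So multiplying $\int I\,d\tau$ by $dq(w)^k$ amounts to replacing the second $f_0$ by $(-L)^kf_0$, and \eqref{eq:I} survives this replacement. With Lemma \ref{lem:dyn}(a) we get
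\[
\Bigl|\int_\R I\,d\tau\Bigr|\le e^{CT}\int_\R\langle dq(w)\rangle^{-k}\langle\tau H_q+(A-1)w\rangle^{-k}d\tau\le e^{CT}\langle w\rangle^{1-k}.
\]
The set of $w$ allowed by \eqref{eq:shell} and \eqref{eq:box} contains $\{|w|\le cR\}$. Hence we may also extend the $w$ integral to $\R^{2n-1}$, with a negligible error.

\subsection{Identification of the coefficients}
Sum over the periodic pairs, integrate in $x_1$, and sum over the partitions. This gives
\[
F_T(\lambda)=\sum_\ell c_{\ell,T}\,e^{i\lambda\ell}+O(\lambda^{-1/4}),\qquad\lambda\ge e^{C_1T},
\]
uniformly in $T$. The sum runs over the finitely many periods in $(T-1,T+1)$, and the coefficients do not depend on $\lambda$. Now fix $T$ and let $\lambda\to+\infty$. By \eqref{eq:DG}, the finite exponential sum $\sum_\ell c_{\ell,T}e^{i\lambda\ell}-G_T(\lambda)$ tends to zero. It therefore vanishes identically. This proves Proposition \ref{prop:trace}, and with it Theorem \ref{thm:main}. \qed

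\section{A hyperbolic trapped set with few resonances}\label{sec:ex}

We prove Theorem \ref{thm:ex}, with notation independent of the previous sections. The return map will be a product of two horseshoes. The first is a smoothed Lozi map, which lets us create a trapped set inside $\R^5$. The second is the cotangent lift of an affine horseshoe. Its two branches have the same differential and the same return time, but a full turn of a harmonic oscillator gives them opposite signs after quantization. The view of transfer operators as quantized cotangent lifts is that of \cite{FS}. Weighted horseshoes with prescribed determinants appear in \cite{Je}.

\subsection{The local model}
Write $x=e^y\omega$ with $\omega\in\mathbb S^4$. Take coordinates $(\theta,z)\in(\R/L\Z)\times\R^3$ on a solid torus in $\mathbb S^4$, with $L=1/10$. Let $(\eta,\tau,\zeta)$ be dual to $(y,\theta,z)$. Then $\eta=x\cdot\xi$ and $H_q\eta=-\partial_yq$. We split $z=(z_1,z')$ and $\zeta=(\zeta_1,\zeta')$, use maximum norms, and put $\mathbf e=(1,0)$. Fix disjoint closed arcs $I_0,\dots,I_4\subset(0,L)$, in this order. The parameters are a large constant $C_0$, then a small $\varepsilon>0$, and then a small rational $\delta>0$. Set $a=C_0\varepsilon$.

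Define
\[
f_\pm(z)=\bigl(z_1/4\pm\varepsilon,\ 4(z'\mp\varepsilon\mathbf e)\bigr),\qquad
R_\pm=\{|z_1|\le3\varepsilon,\ |z'\mp\varepsilon\mathbf e|\le3\varepsilon/4\}.
\]
The boxes $R_\pm$ stay disjoint if we apply the linear part of $f_\pm$, translate in $z_1$, and then translate in $z'$. So there is a compactly supported vector field $X(\theta,z)=\varepsilon X_1(\theta,z/\varepsilon)$ on $\R^3$, vanishing for $\theta\notin I_2$, whose flow across $I_2$ equals $f_\pm$ near $R_\pm$.

Let $\chi$ be a smooth step function of $z_2/\varepsilon$, equal to $0$ near $R_-$ and to $1$ near $R_+$. Let $\beta(\theta)$ increase from $0$ to $1$ in the interior of $I_1$. Put
\[
\Omega=\pi\chi\,(\tau z_1^2+\zeta_1^2/\tau),\qquad\mathcal C=\exp H_{\beta\Omega}.
\]
Near both ends of $I_1$, the map $\mathcal C$ preserves $\tau$. It is the identity there wherever $\chi$ is locally $0$ or $1$, because the flow of $\Omega$ then has period one.

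Let $g$ be smooth and even, with $g(s)=|s|-1$ for $|s|\ge\frac12$, with $g\le-\frac12$ elsewhere, and with $\int_0^1g$ rational. Define $V$ by $V(0)=0$ and $V'(y)=20\delta g(y/\delta)\chi_0(y/a)$, where the cutoff $\chi_0\ge0$ equals $1$ on $[-1,1]$. For $\delta=0$ we replace $\delta g(y/\delta)$ by its uniform limit $|y|$.

Choose bumps $b_j(\theta)\ge0$ of integral one supported in $I_j$. In the cone $|z|<2a$, $|\eta|,|\zeta|<2a\tau$, the model symbol equals $\tau$ except on four arcs:
\[
\begin{array}{c|c|c|c}
I_1&I_2&I_3&I_4\\ \hline
\tau\circ\mathcal C^{-1}&\tau+X\cdot\zeta&\tau/(1+b_3V)&\frac12\bigl(\tau+(\tau^2+2b_4\eta^2)^{1/2}\bigr)
\end{array}
\]
For small $\varepsilon$ it is positive and homogeneous of degree one, and $\dot\theta$ is close to $1$. Over $I_4$ its unit level is $\tau+b_4\eta^2/2=1$. We shall use the model on the closed conic set $Z=\{|y|\le a\}\times Z'$, where
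\[
Z'=\{|z|\le a,\ |\eta|,|\zeta|\le a\tau\}\setminus\{\theta\in\operatorname{int}I_0,\ z\notin R_+\cup R_-\}.
\]
An orbit of energy one that starts at $\theta=0$ and makes a full turn in $Z$ starts with $z\in R_\pm$. With $\eta_1=\eta+V'(y)$, its return map and return time are
\begin{equation}\label{eq:return}
(y,\eta,z,\zeta)\mapsto\bigl(y+\eta_1,\ \eta_1,\ f_\pm(z),\ (4\zeta_1,\zeta'/4)\bigr),\qquad L+V(y)+\eta_1^2/2 .
\end{equation}

\subsection{The global symbol and its trapped set}
Choose a positive symbol $q_*$ on $T^*(\R\times\mathbb S^4)\setminus0$, homogeneous of degree one, independent of $y$, and equal near $Z'$ to the model with $V=0$. Choose smooth $\psi_0,\psi_1$ with values in $[0,1]$, homogeneous of degree zero and independent of $y$. We require that $\psi_0=1$ on $Z'$, with support in the cone above, and that $\psi_1$ vanish exactly on $Z'$. Let $k(y)$ be smooth and bounded, zero on $[-a,a]$, with $k'>0$ elsewhere. Set
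\[
\tilde q=\frac{q_*\exp(-\psi_1\arctan y-k(y))}{1+\psi_0b_3V},\qquad
q=\tilde q^{\,1-\chi_1(y)}\,|\xi|^{\chi_1(y)},
\]
where $\chi_1$ increases from $0$ to $1$ as $|y|$ goes from $Y$ to $Y+1$. Then $q$ equals the model on $Z$, and $q=|\xi|$ near $x=0$ and near infinity. Since $\log(|\xi|/\tilde q)=-y+O(1)$, we can fix $Y$ so large that $\chi_1'\log(|\xi|/\tilde q)\le0$. Consequently,
\begin{equation}\label{eq:mono}
\text{for }\delta=0:\quad H_q\eta\ge0,\ \text{with equality only at points of $Z$ where }b_3(\theta)\,y=0 .
\end{equation}

In the section $\{\theta=0,\ q=1\}$ of $Z$ consider the boxes
\begin{align*}
B&=\{|y|,|y-\eta|\le3\delta,\ |z|\le2\varepsilon,\ |\zeta|\le\varepsilon\},\\
B'&=\{|y|,|y-\eta|<2\delta,\ |z|<7\varepsilon/4,\ |\zeta|<\varepsilon/2\}.
\end{align*}

\begin{lem}\label{lem:ex}
For small rational $\delta>0$, the trapped set is non-empty and hyperbolic, each of its orbits meets $B'\cap\{|z|\le4\varepsilon/3,\ \zeta=0\}$, and the periods are minimally separated. If a point of $B$ has bounded past, then this past lies in $\operatorname{int}Z$, the point satisfies $|z_1|\le4\varepsilon/3$ and $\zeta'=0$, and its preimage under the return map is in $B'$.
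\end{lem}

\begin{proof}
First take $\delta=0$, so that $H_q$ is Lipschitz. By \eqref{eq:mono}, $\eta$ is constant on the limit set of a bounded half-orbit. This limit set thus lies in $Z$, with $y=0$ at each passage through $I_3$, and \eqref{eq:return} gives $\eta=0$ on it. By monotonicity, $\eta$ vanishes along each trapped orbit and along each bounded past ending in $B$. By \eqref{eq:mono} these curves lie in $Z\cap\{y=\eta=0\}$.

On such a past, \eqref{eq:return} forces $|z_1|\le4\varepsilon/3$ and $\zeta'=0$ at every crossing of the section. At every crossing before the last, it also gives $|z'\mp\varepsilon\mathbf e|\le\varepsilon/2$ and $|\zeta_1|\le\varepsilon/4$. On a trapped orbit it forces $|z|\le4\varepsilon/3$ and $\zeta=0$. For large $C_0$ all these curves therefore lie in $\operatorname{int}Z$.

The last conclusion persists for small $\delta$. Otherwise there would be points outside $\operatorname{int}Z$ on such curves, with $\delta\to0$. The curves stay in a fixed ball and the vector fields converge uniformly. A limit point would have a bounded past for $\delta=0$, and its future would either be bounded or reach $B$. This contradicts the case $\delta=0$. The stated bounds on $z$ and $\zeta$ now follow from \eqref{eq:return} as before.

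At successive crossings, the numbers $s_j=y_j/\delta$ are bounded and satisfy
\begin{equation}\label{eq:lozi}
s_{j+1}-2s_j+s_{j-1}=20g(s_j).
\end{equation}
On a past with $|s_0|\le3$, the number $\mu=\sup_{j<0}|s_j|$ obeys $20(\mu-1)\le3\mu+\max(\mu,3)$. Hence $\mu<3/2$, which proves the claim about preimages. On a trapped orbit the same argument gives $\sup|s_j|\le5/4$. Then $|g(s_j)|\le1/4$, so $|s_j|\ge3/4$, and \eqref{eq:lozi} becomes
\begin{equation}\label{eq:affine}
s_{j+1}+s_{j-1}=(2\pm20)s_j-20 .
\end{equation}
For a solution $(d_j)$ of the linearized equation, $|d_j|\ge|d_{j\mp1}|$ implies $|d_{j\pm1}|\ge17|d_j|$. These invariant cones and \eqref{eq:return} prove hyperbolicity. The solution $s_j=1$ and the fixed point of $f_+$ give a periodic orbit, of period less than $1/8$.

For an orbit closing after $k$ turns, \eqref{eq:affine} is a diagonally dominant integer system. Its determinant $D$ satisfies $1\le|D|\le24^k$. On each of the two branches, $V$ is a quadratic polynomial with rational coefficients. By \eqref{eq:return}, the period lies in $(D_0D^2)^{-1}\Z$ for a fixed integer $D_0$, and it is at least $kL/2$. Thus distinct periods up to $T$ differ by at least $e^{-\nu T}$, for some $\nu$ and all large $T$. Every interval $[T-\frac12,T]$ with $T\ge1$ contains three periods, so minimal separation holds. The same is true for the flow of $q^2$ used in \cite{Sch}, whose periods are half as long.
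\end{proof}

\subsection{The operator}
Let $\widehat\Omega=\pi\chi\,(D_\theta z_1^2+D_\theta^{-1}D_{z_1}^2)$ and $\mathcal B=\frac12(\beta\widehat\Omega+\widehat\Omega\beta)$, microlocally where $\tau>0$. For $\chi=1$ and fixed $\tau$, the oscillator $\widehat\Omega$ has eigenvalues $\pi,3\pi,5\pi,\dots$. So, microlocally, $e^{-i\mathcal B}=1$ at the start of $I_1$, while at its end
\begin{equation}\label{eq:sign}
e^{-i\mathcal B}=1\ \text{ over }R_-,\qquad e^{-i\mathcal B}=-1\ \text{ over }R_+ .
\end{equation}
By Egorov's theorem in the Weyl calculus, $e^{-i\mathcal B}D_\theta e^{i\mathcal B}$ has Weyl symbol $\tau\circ\mathcal C^{-1}$ modulo order $-1$.

Take a symmetric, properly supported classical operator $Q_1$ with principal symbol $q$ and zero subprincipal symbol. After a correction of order $-1$, we may assume that microlocally in $\operatorname{int}Z$ it equals $e^{-i\mathcal B}D_\theta e^{i\mathcal B}$ over $I_1$. Over the rest of the circle we take it equal there to the Weyl quantization of $q$, acting on half-densities in the coordinates $(\theta,y,z)$. Let $\chi_2\in C_c^\infty(\R^5;[0,1])$ equal $1$ on a ball containing the region where $q\ne|\xi|$, and put
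\[
P=\chi_2Q_1^2\chi_2+\sum_jD_{x_j}(1-\chi_2^2)D_{x_j}.
\]
This operator is non-negative, has principal symbol $q^2$ and zero subprincipal symbol, and equals $-\Delta$ outside a ball.

\subsection{Absence of high resonances}
Suppose that a strip contains infinitely many resonances. By the symmetry $\lambda\mapsto-\bar\lambda$, there is a sequence of them with $h=1/\Re\lambda\to0^+$ and $\Im\lambda$ bounded. Let $u$ be corresponding resonant states, normalized in $L^2$ of a large ball. Thus $(P-\lambda^2)u=0$, and outside a ball $u$ is the free outgoing resolvent applied to a compactly supported function.

We use the elliptic and propagation estimates in \cite[Appendix E]{DZ}. They show that $\WF(u)$ is a non-empty closed invariant subset of $\{q=1\}$. The outgoing condition excludes incoming points at infinity, so every point of $\WF(u)$ has bounded past. In particular $\WF(u)$ meets $\Gamma$. We show that this is impossible.

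\emph{Reduction to the section.} In $\operatorname{int}Z$ we have $(Q_1-\lambda)u=0$ microlocally, since $Q_1+\lambda$ is elliptic. Near $B$, where $Q_1=D_\theta$, this means $u=e^{i\lambda\theta}v(y,z)$. Follow $v$ around the circle.
\begin{itemize}
\item Over $I_1$ the solution is $e^{-i\mathcal B}(e^{i\lambda\theta}v)$, so $v$ acquires the sign \eqref{eq:sign}.
\item Over $I_2$ the equation is a transport equation, and $v$ is pushed forward by $f_\pm$.
\item Over $I_3$ and $I_4$ the operator involves only $(\theta,y)$. As $\partial_\tau q>0$, the equation is microlocally equivalent to $hD_\theta u=\Lambda(\theta,y,hD_y)u$, with $\Lambda$ real modulo $O(h)$. So $v$ is transformed by a Fourier integral operator in $y$ alone, bounded on $L^2(\R_y)$ uniformly in $h$.
\end{itemize}

Let $\tilde v$ be obtained from $v$ by applying cutoffs in $\zeta$, in $(y,\eta)$ and in $z$, whose product is supported in $\operatorname{int}B$ and equals $1$ on $B'$. We claim that, microlocally on $\{|z'|<7\varepsilon/4,\ |\zeta_1|<\varepsilon/2\}$,
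\begin{equation}\label{eq:mon}
\tilde v=4\mathcal A\,(\tilde v\circ f_-^{-1}-\tilde v\circ f_+^{-1}).
\end{equation}
Here $\mathcal A$ acts only in $y$ and is uniformly bounded. It includes the cutoff in $(y,\eta)$, the factor $e^{i\lambda L}$ and the constant Jacobian. Indeed, in this region the wavefront sets of both sides lie in $\WF(v)\cap B$, by \eqref{eq:return} and invariance. At such a point, Lemma \ref{lem:ex} shows that the cutoffs in $z$ and $\zeta$ equal $1$, and that all three cutoffs equal $1$ at its preimage. So \eqref{eq:mon} follows from the three steps above.

Let $W(\sigma,z')=\int e^{-i\sigma z_1}\tilde v\,dz_1$, with values in $L^2(\R_y)$. For $|\sigma|\le\varepsilon/(4h)$ and $|z'|\le3\varepsilon/2$, \eqref{eq:mon} gives
\begin{equation}\label{eq:W}
W(\sigma,z')=\mathcal A\Bigl[e^{i\varepsilon\sigma}W\bigl(\tfrac\sigma4,\tfrac{z'}4-\varepsilon\mathbf e\bigr)-e^{-i\varepsilon\sigma}W\bigl(\tfrac\sigma4,\tfrac{z'}4+\varepsilon\mathbf e\bigr)\Bigr]+O(h^\infty),
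\end{equation}
and this relation may be differentiated. Suprema in $z'$ will be over $|z'|\le3\varepsilon/2$. This set is convex and is mapped into itself by $z'\mapsto z'/4\pm\varepsilon\mathbf e$.

\emph{Cancellation.} Put $\mu_{i,j}=\max_{|\alpha|=j}\sup_{z'}\|\partial_\sigma^i\partial_{z'}^\alpha W(0,z')\|$. We show by induction on $i$ that all these numbers are $O(h^\infty)$. Differentiate \eqref{eq:W} at $\sigma=0$. The terms in which a derivative falls on an exponential are $O(h^\infty)$ by induction. What remains is a difference of two values of one function, so
\[
\mu_{i,j}\le C4^{-j}\min(\mu_{i,j},\,\mu_{i,j+1})+O(h^\infty),
\]
with $C$ independent of $j$. The first entry of the minimum gives $\mu_{i,j}=O(h^\infty)$ for large $j$. The second then gives it for all $j$, by descending induction.

Let $S(r)=\sup_{|\sigma|\le r,\,z'}\|W(\sigma,z')\|$. As $\tilde v$ has compact support in $z_1$, we have $\|\partial_\sigma^iW\|\le C_ih^{-C}$ with $C$ independent of $i$. Taylor's formula therefore gives $S(h)=O(h^\infty)$. By \eqref{eq:W}, $S(r)\le CS(r/4)+O(h^\infty)$ for $r\le\varepsilon/(4h)$. Iterating $O(\log(1/h))$ times loses only a fixed power of $h$, so $S(\varepsilon/(4h))=O(h^\infty)$.

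Thus $\WF(v)$ misses $B'\cap\{|z|\le4\varepsilon/3,\ \zeta=0\}$. By Lemma \ref{lem:ex} every trapped orbit passes through this set, so $\WF(u)\cap\Gamma=\emptyset$. This contradiction proves Theorem \ref{thm:ex}. \qed

\begin{thebibliography}{99}
\bibitem{CRR} M. Combescure, J. Ralston and D. Robert, \emph{A proof of the Gutzwiller semiclassical trace formula using coherent states decomposition}, Comm. Math. Phys. 202 (1999).
\bibitem{CR} M. Combescure and D. Robert, \emph{Semiclassical spreading of quantum wave packets and applications near unstable fixed points of the classical flow}, Asymptot. Anal. 14 (1997).
\bibitem{DG} J. J. Duistermaat and V. Guillemin, \emph{The spectrum of positive elliptic operators and periodic bicharacteristics}, Invent. Math. 29 (1975).
\bibitem{DZ} S. Dyatlov and M. Zworski, \emph{Mathematical theory of scattering resonances}, Grad. Stud. Math. 200, AMS, 2019.
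\bibitem{Fa} F. Faure, \emph{Semi-classical formula beyond the Ehrenfest time in quantum chaos. (I) Trace formula}, Ann. Inst. Fourier 57 (2007).
\bibitem{FS} F. Faure and J. Sj\"ostrand, \emph{Upper bound on the density of Ruelle resonances for Anosov flows}, Comm. Math. Phys. 308 (2011).
\bibitem{FH} T. Fisher and B. Hasselblatt, \emph{Hyperbolic flows}, EMS, 2019.
\bibitem{GZ} L. Guillop\'e and M. Zworski, \emph{The wave trace for Riemann surfaces}, Geom. Funct. Anal. 9 (1999).
\bibitem{Ik} M. Ikawa, \emph{On the distribution of poles of the scattering matrix for several convex bodies}, Lecture Notes in Math. 1450, Springer, 1990.
\bibitem{JN} D. Jakobson and F. Naud, \emph{Lower bounds for resonances of infinite-area Riemann surfaces}, Anal. PDE 3 (2010).
\bibitem{JPT} D. Jakobson, I. Polterovich and J. Toth, \emph{A lower bound for the remainder in Weyl's law on negatively curved surfaces}, Int. Math. Res. Not. (2007).
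\bibitem{Je} M. J\'ez\'equel, \emph{Local and global trace formulae for smooth hyperbolic diffeomorphisms}, arXiv:1712.06322.
\bibitem{JT} L. Jin and Z. Tao, \emph{Counting Pollicott--Ruelle resonances for Axiom A flows}, arXiv:2306.02297.
\bibitem{JZ} L. Jin and M. Zworski, \emph{A local trace formula for Anosov flows}, with an appendix by F. Naud, arXiv:1411.6177.
\bibitem{Moy} J. Moy, \emph{A long time Gutzwiller trace formula for perturbations of Schr\"odinger operators near Anosov energy levels}, arXiv:2610.09046.
\bibitem{Pe1} V. Petkov, \emph{Lower bounds on the number of scattering poles for several strictly convex obstacles}, Asymptot. Anal. 30 (2002).
\bibitem{Pe2} V. Petkov, \emph{Length spectrum of periodic rays for billiard flow}, arXiv:2602.03610.
\bibitem{Sch} E. Schenck, \emph{Resonances near the real axis for manifolds with hyperbolic trapped sets}, arXiv:1806.06745; Amer. J. Math. 141 (2019), 757--812. All references here are to the arXiv version.
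\bibitem{SZ1} J. Sj\"ostrand and M. Zworski, \emph{Complex scaling and the distribution of scattering poles}, J. Amer. Math. Soc. 4 (1991).
\bibitem{SZ2} J. Sj\"ostrand and M. Zworski, \emph{Lower bounds on the number of scattering poles, II}, J. Funct. Anal. 123 (1994).
\bibitem{Vo} G. Vodev, \emph{Sharp bounds on the number of scattering poles in even-dimensional spaces}, Duke Math. J. 74 (1994).
\bibitem{Zw} M. Zworski, \emph{Poisson formula for resonances in even dimensions}, Asian J. Math. 2 (1998).
\end{thebibliography}

\end{document}
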